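\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\B{{\mathcal B}}

\title{Zero-one vectors in the row space of an adjacency matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Akbari, Cameron and Khosrovshahi that the real row space of the adjacency matrix of a graph with an edge always contains a non-zero zero-one vector that is not a row. We give an explicit counterexample with 471 vertices and rank 34, and show that counterexamples occur in every sufficiently large rank, with any prescribed induced subgraph.
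\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
The \emph{rank} of a graph is the rank of its adjacency matrix. A graph is \emph{reduced} if it has no isolated vertex and no two vertices with the same neighbourhood. Kotlov and Lov\'asz proved that a reduced graph of real rank $r$ has $O(2^{r/2})$ vertices~\cite{KL}. While studying the largest reduced graphs of given rank, Akbari, Cameron and Khosrovshahi raised a question in 2004 \cite[Question~2]{ACK} that has become known as the ACK conjecture.

\begin{conjecture}
\label{conj}
If $G$ is a graph with at least one edge, then the real row space of its adjacency matrix contains a non-zero zero-one vector that is not one of the rows.
\end{conjecture}

The conjecture concerns the way graphs of small rank can be enlarged. Adding a vertex raises the rank by 2, unless the indicator vector of its neighbourhood lies in the row space, in which case the rank rises by at most 1. So the conjecture says that one can always add a vertex, neither isolated nor a duplicate, at a cost of at most 1. The choice of field matters. In characteristic 2 the triangle is a counterexample, because the sum of two of its rows is the third. In any other characteristic the sum of two overlapping rows is not a zero-one vector.

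In this paper we show that Conjecture~\ref{conj} is false over $\R$, and over every other field of characteristic different from 2.

The approach has parallels with the work of Mohammadi and Petridis on almost orthogonal sets in vector spaces over finite fields~\cite{MP}, which builds on that of Ahmadi and Mohammadian~\cite{AM}. They study a set of vectors through the graph of its non-orthogonal pairs. An extremal set lies mostly in two disjoint orthogonal subspaces of maximum dimension, and the few remaining vectors are controlled by decomposing them along these subspaces. One passes between dimensions by splitting off the plane spanned by two self-orthogonal vectors that are not orthogonal to each other. In \cite{MP} this yields upper bounds. We use a similar structure to build sets of vectors to which nothing can be added, and adapt the splitting to reach higher ranks.

\subsection{Notation and definitions}
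From now on $F$ is a field of characteristic different from 2, and ranks and row spaces are taken over $F$. The \emph{signature} of a real symmetric matrix, form or graph is the number of positive eigenvalues minus the number of negative ones.

By a \emph{space} we mean a finite-dimensional vector space over $F$ with a non-degenerate symmetric bilinear form, always written $\B$. The sum $V\oplus W$ of two spaces is taken to be orthogonal. A vector $v$ is \emph{self-orthogonal} if $\B(v,v)=0$, and a subspace is \emph{orthogonal} if $\B$ vanishes identically on it. Two self-orthogonal vectors $e,f$ with $\B(e,f)=1$ form a \emph{hyperbolic pair}. For a subset $S$ of a space $V$ we put
\[
S^*=\{z\in V:\B(z,s)\in\{0,1\}\text{ for all }s\in S\}.
\]

\begin{definition}
A graph is \emph{closed} if it has an edge and every non-zero zero-one vector in the row space of its adjacency matrix is a row. A set $S\subset V\setminus\{0\}$ is \emph{graphical} if it spans $V$, all its elements are self-orthogonal, and $S\subset S^*$. In that case $G(S)$ denotes the graph on $S$ whose edges are the non-orthogonal pairs.
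\end{definition}

Thus Conjecture~\ref{conj} states that no graph is closed over $\R$.

Write $\Z_n=\Z/n\Z$. The elements of $\Z_n^2$ are \emph{cells}. The cell $(i,j)$ lies in row $i$ and column $j$, and a \emph{line} is a row or a column of cells. A \emph{permutation} $\sigma$ of $\Z_n$ is identified with the set of cells $(i,\sigma(i))$, and also with its permutation matrix. Every translate of a permutation is a permutation. For a cell $c$ we write $c^+=c+(1,0)$.

\subsection{Previous results for the conjecture}
The conjecture holds whenever the all-ones vector lies in the row space, and hence for regular graphs and for graphs with an invertible adjacency matrix. It also holds if some edge $vw$ lies in no triangle. Indeed, the sum of the rows of $v$ and $w$ is then a zero-one vector, and a vertex with that neighbourhood would be adjacent to $v$ and therefore to itself.

Bera proved the conjecture for graphs of diameter at least 4~\cite{Bera}. Sciriha and coauthors derived necessary conditions for a counterexample from the way the nullity changes when a vertex is added~\cite{Sci}. The question is stated as Problem~1.2 in the recent paper of Kranthi Priya and Sivakumar~\cite{KS}. To our knowledge, no counterexample was known. For the related class of reduced graphs that cannot be enlarged without raising the rank, see~\cite{ACK,EGHK}.

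\subsection{A closed graph}
Here is the counterexample.

\begin{example}
\label{ex}
Let $T\subset\Z_5^2$ be the set of cells marked 1 in the array
\[
\begin{pmatrix}
0&1&1&0&0\\
1&0&0&0&0\\
0&0&1&1&0\\
0&1&0&0&1\\
0&1&1&1&1
\end{pmatrix},
\]
with rows and columns numbered $0,\dots,4$. The graph $G_0$ has three kinds of vertices:
\begin{itemize}
\item the permutations of $\Z_5$;
\item the \emph{events}, which are the sets of permutations of the form $\{\sigma:\sigma\cap J\neq\emptyset\}$, where $J$ is a non-empty subset of a line;
\item the \emph{flags}, which are the pairs $(\tau,c)$ with $c$ a cell and $\tau\subset c+T$ a permutation.
\end{itemize}
A permutation is adjacent to the events that contain it. A flag $(\tau,c)$ is adjacent to the events that contain $\tau$ and to the permutations that contain $c$. Flags $(\tau,c)$ and $(\tau',c')$ are adjacent when $c\in\tau'$ or $c'\in\tau$. There are no other edges.
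\end{example}

\section{Main results}

The case $F=\R$ of our first theorem disproves Conjecture~\ref{conj}.

\begin{theorem}
\label{thm:main}
Over every field of characteristic different from $2$, the graph $G_0$ of Example~\ref{ex} is reduced and closed. It has $471$ vertices and rank $34$.
\end{theorem}

Adjoining hyperbolic pairs gives infinitely many counterexamples.

\begin{theorem}
\label{thm:even}
For every even $r\geq34$ there is a reduced closed graph of rank $r$.
\end{theorem}

The next result shows that closed graphs are subject to no restriction on their induced subgraphs, on the parity of their rank, or on their signature.

\begin{theorem}
\label{thm:all}
Let $H$ be a graph. For every sufficiently large $r$ there is a reduced closed graph of rank $r$ that contains $H$ as an induced subgraph. If $F=\R$ and $s$ is an integer, then for every sufficiently large $r\equiv s\pmod 2$ this graph can be chosen to have signature $s$.
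\end{theorem}

Together with Lemma~\ref{lem:jump}, the theorems have the following consequence for enlarging graphs.

\begin{corollary}
If $r\geq34$ is even, or if $r$ is sufficiently large, then some reduced graph of rank $r$ is not a proper induced subgraph of any reduced graph of rank at most $r+1$.
\end{corollary}

\subsection{Outline of the proofs}
The zero-one vectors in the row space of $G(S)$ correspond to the elements of $S^*$. A self-orthogonal element of $S^*$ can be added to $S$. It is therefore enough to find a graphical $S$ for which all of $S^*$ is self-orthogonal.

We start with two complementary orthogonal subspaces, and place the permutations in one and the events in the other. Each family is tested against the other, as in the last step of \cite[Section~4]{MP}. This shows that the two components of any vector of $S^*$ are a permutation or zero, and an event or zero. Pairs of families with zero-one products of this kind are familiar from the study of 2-level polytopes~\cite{KW}, ours being the pair attached to the Birkhoff polytope.

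What remains is to exclude the sum of a permutation and an event containing it, since such a sum is not self-orthogonal. This is the role of the flags. They force a sum in $S^*$ to consist of a permutation $\sigma$ and the event of a single cell $c$, with $c^+\in\sigma$. The cells $c$ and $c^+$ share a column, so $c\notin\sigma$.

For Theorems~\ref{thm:even} and~\ref{thm:all} we enlarge the space by an orthogonal summand. This reverses the splitting in \cite[Lemma~3.7]{MP}. The difficulty is to attach the summand without creating vectors of $S^*$ that are not self-orthogonal.

\section{Preparations}

We first translate the problem into the language of bilinear forms.

\begin{lemma}
\label{lem:dict}
Let $S$ be a graphical subset of a non-zero space $V$. Then $S^*$ is finite, $G(S)$ is reduced and has rank $\dim V$, and $G(S)$ is closed if and only if $S^*=S\cup\{0\}$. Over $\R$, the graph has the same signature as $V$. Every reduced graph is of the form $G(S)$.
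\end{lemma}

\begin{proof}
A vector is determined by its products with a basis contained in $S$, so $|S^*|\leq2^{\dim V}$. The adjacency matrix of $G(S)$ is the Gram matrix of $S$. As $S$ spans $V$, this matrix has the rank and, over $\R$, the signature of $\B$. The linear map $z\mapsto(\B(z,s))_{s\in S}$ is injective and sends each vertex to its row. Hence the rows are distinct and non-zero, the image of the map is the row space, and $S^*$ is the preimage of the set of zero-one vectors.

Conversely, let $A$ be the adjacency matrix of a reduced graph on $N$ vertices. Take $V=F^N/\ker A$ with the form induced by $A$, and let $S$ be the image of the standard basis.
\end{proof}

\begin{lemma}
\label{lem:complete}
Let $S$ be graphical and suppose that every vector of $S^*$ is self-orthogonal. Then there is a graphical $S'\supset S$ in the same space with $(S')^*=S'\cup\{0\}$.
\end{lemma}

\begin{proof}
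Every graphical set containing $S$ lies in the finite set $S^*$, so there is a maximal one, $S'$. A non-zero $z\in(S')^*$ belongs to $S^*$ and is therefore self-orthogonal. Thus $S'\cup\{z\}$ is graphical, and $z\in S'$.
\end{proof}

\begin{lemma}
\label{lem:jump}
Let $G$ be a reduced closed graph of rank $r$. If $G$ is an induced subgraph of a reduced graph $G'$ of rank at most $r+1$, then $G'=G$.
\end{lemma}

\begin{proof}
Write $G'=G(S')$ with $S'\subset V'$, and let $S\subset S'$ be the vertex set of $G$. The span $V$ of $S$ has dimension at least $r$. It cannot have dimension $r+1$, since then $V=V'$ and $G$ would have rank $r+1$. So $\dim V=r$, the form is non-degenerate on $V$, and $V'=V\oplus V^\perp$. Here $V^\perp$ is non-degenerate of dimension at most 1, so it has no non-zero self-orthogonal vector.

Write a vector of $S'$ as $z+w$ with $z\in V$ and $w\in V^\perp$. Then $z\in S^*=S\cup\{0\}$. Both $z$ and $z+w$ are self-orthogonal, so $w$ is too. Hence $w=0$ and $S'=S$.
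\end{proof}

Over $\R$ the next lemma is a result of Ellis, Friedgut and Pilpel~\cite{EFP}. We give a proof that works over $F$.

\begin{lemma}
\label{lem:boolean}
Let $n\geq5$ and let $y_{ij}\in F$ for $i,j\in\Z_n$. Suppose that $y(\sigma)=\sum_iy_{i,\sigma(i)}$ lies in $\{0,1\}$ for every permutation $\sigma$. Then there is a possibly empty subset $J$ of a line such that $y(\sigma)=|\sigma\cap J|$ for all $\sigma$.
\end{lemma}

\begin{proof}
It suffices to find a line such that $y(\sigma)$ depends only on the cell of $\sigma$ on that line. We will use twice that a graph on at least five vertices, with no isolated vertex and no two disjoint edges, is a spanning star.

Call two rows of $(y_{ij})$ \emph{alike} if their difference is constant. This is an equivalence relation. For unlike rows $i,k$, let $\Gamma_{ik}$ be the graph on the columns in which $jl$ is an edge when $y_{ij}-y_{kj}\neq y_{il}-y_{kl}$. It is complete multipartite with at least two parts, so it has no isolated vertex.

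Suppose first that there are no two disjoint pairs of unlike rows. The graph of unlike pairs is then empty or a spanning star. So for some $i$ we can write $y_{kj}=\alpha_k+\beta_j$ for all $k\neq i$ and all $j$. It follows that $y(\sigma)$ depends only on $\sigma(i)$.

Now let $\{i,k\}$ and $\{i',k'\}$ be disjoint pairs of unlike rows. We claim that every edge $jl$ of $\Gamma_{ik}$ meets every edge $j'l'$ of $\Gamma_{i'k'}$. If not, take $\sigma$ sending $i,k,i',k'$ to $j,l,j',l'$, and put $t=y(\sigma)$. Exchanging the images of $i$ and $k$ changes $y$ by some $\delta\neq0$, and exchanging those of $i'$ and $k'$ changes it by some $\delta'\neq0$. All of $t$, $t+\delta$, $t+\delta'$, $t+\delta+\delta'$ lie in $\{0,1\}$. This forces $\delta=\delta'$ and $\delta+\delta'=0$, which is impossible.

If $\Gamma_{ik}$ had two disjoint edges, all edges of $\Gamma_{i'k'}$ would lie within their four endpoints, leaving an isolated vertex. So $\Gamma_{ik}$ is a spanning star, with centre $j$ say, and $\Gamma_{i'k'}$ must be the same star. In other words, both pairs become alike when column $j$ is deleted.

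Let $m$ be any further row; there is at least one. It is unlike $i$ or $k$, and the resulting pair is disjoint from $\{i',k'\}$. By what we have just proved, $m$ becomes alike to $i$ and $k$ when column $j$ is deleted. The same holds for $i'$ and $k'$. Hence $y_{ml}=\alpha_m+\beta_l$ for all rows $m$ and all $l\neq j$, and $y(\sigma)$ depends only on $\sigma^{-1}(j)$.
\end{proof}

The last lemma of this section is the tool for enlarging the space. Let $S\subset V$ be graphical. Let $X=-X$ be a spanning set of self-orthogonal vectors in a space $W$, and choose a non-empty set $Q_x\subset S$ for each $x\in X$. We say that $z\in S^*$ \emph{detects} $x$ if $\B(z,\cdot)$ is identically 1 on one of $Q_x$, $Q_{-x}$ and identically 0 on the other.

\begin{lemma}
\label{lem:attach}
In this setting, suppose that every vector of $S^*$ is self-orthogonal and that
\begin{enumerate}[(i)]
\item $\B(u,u')+\B(x,x')\in\{0,1\}$ for all $x,x'\in X$, $u\in Q_x$ and $u'\in Q_{x'}$;
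\item for every $z\in S^*$, the orthogonal complement in $W$ of the set of vectors of $X$ not detected by $z$ is an orthogonal subspace.
\end{enumerate}
Then $\widetilde S=S\cup\{u+x:x\in X,\ u\in Q_x\}$ is graphical in $V\oplus W$, and every vector of $\widetilde S^*$ is self-orthogonal.
\end{lemma}

\begin{proof}
The set $\widetilde S$ spans $V\oplus W$ and consists of non-zero self-orthogonal vectors. By (i) it is graphical.

Let $z+w\in\widetilde S^*$ with $z\in V$ and $w\in W$. Since $S\subset\widetilde S$, we have $z\in S^*$. Suppose that $\beta=\B(w,x)\neq0$ for some $x\in X$. For $u\in Q_x$, both $\B(z,u)$ and $\B(z,u)+\beta$ lie in $\{0,1\}$, so $\beta=1-2\B(z,u)$. In the same way $-\beta=1-2\B(z,u')$ for $u'\in Q_{-x}$. Therefore $z$ detects $x$.

So $w$ is orthogonal to every vector of $X$ that $z$ does not detect. By (ii) it is self-orthogonal, and hence so is $z+w$.
\end{proof}

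\section{Proof of Theorem~\ref{thm:main}}

We work with any $n\geq5$, because larger values are needed later. Let $U_n$ be the vector space of $n\times n$ matrices over $F$ in which all $2n$ line sums are equal. Such a matrix is specified freely by the common line sum and by an $(n-1)\times(n-1)$ corner, so $\dim U_n=(n-1)^2+1$. The permutations span $U_n$. Indeed, the identity has line sum 1, and the matrices with line sum 0 are spanned by those of the form $E_{ij}-E_{i0}-E_{0j}+E_{00}$ with $i,j\neq0$, each of which is a difference of two permutations.

Let $U_n'$ be the dual vector space, and equip $V_n=U_n\times U_n'$ with the form
\[
\B(a+b,a'+b')=b(a')+b'(a)\qquad(a,a'\in U_n,\ b,b'\in U_n').
\]
This form is non-degenerate, and $U_n$, $U_n'$ are complementary orthogonal subspaces of maximum dimension. Over $\R$ it has signature 0.

For a cell $c$, let $\chi_c\in U_n'$ be the functional that reads the entry in $c$. For a non-empty subset $J$ of a line put $\chi_J=\sum_{c\in J}\chi_c$. On permutations, $\chi_J$ is the indicator function of $\{\sigma:\sigma\cap J\neq\emptyset\}$. We identify it with this set and call it an \emph{event}.

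\begin{definition}
A set $T\subset\Z_n^2$ is a \emph{pattern} if
\begin{enumerate}[(P1)]
\item $T\cap(-T)=\emptyset$;
\item $T$ is a union of permutations;
\item $(-1,j)\in T$ for every $j\neq0$.
\end{enumerate}
A \emph{flag} is a vector $\tau+\chi_c\in V_n$, where $c$ is a cell and $\tau\subset c+T$ is a permutation. We write $S_T\subset V_n$ for the set of all permutations, events and flags.
\end{definition}

\begin{proposition}
\label{prop:dual}
Let $T$ be a pattern. Then $S_T$ is graphical, and $S_T^*$ consists of $0$, the permutations, the events, and the vectors
\begin{equation}
\label{eqn:mixed}
\sigma+\chi_c,\qquad\text{where $\sigma$ is a permutation and }\sigma\cap(c-T)=\emptyset.
\end{equation}
In \eqref{eqn:mixed} we always have $c^+\in\sigma$. Every vector of $S_T^*$ is self-orthogonal.
\end{proposition}

\begin{proof}
Suppose $\sigma\cap(c-T)=\emptyset$. By (P3), $c-T$ contains every cell in the row of $c^+$ other than $c^+$ itself. So $c^+\in\sigma$. As $c$ and $c^+$ share a column, $c\notin\sigma$, and $\B(\sigma+\chi_c,\sigma+\chi_c)=2\chi_c(\sigma)=0$. Thus all the listed vectors are self-orthogonal.

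Next we check that they lie in $S_T^*$. A product in which one factor is a permutation or an event is the value of an event on a permutation, or is zero. The product of a vector \eqref{eqn:mixed} with a flag $\tau+\chi_d$ is $\chi_c(\tau)+\chi_d(\sigma)$. If $c\in\tau$, then $d\in c-T$, so $d\notin\sigma$. The product is therefore 0 or 1.

By (P1), every flag has the form \eqref{eqn:mixed}. The permutations span $U_n$ and the functionals $\chi_c$ span $U_n'$. Hence $S_T$ is graphical.

Conversely, let $z=a+b\in S_T^*$ with $a\in U_n$ and $b\in U_n'$. Products with the events $\chi_c$ show that $a$ is a zero-one matrix. Products with the events $\chi_J$ with $|J|=2$ show that no line of $a$ contains two ones. Since its line sums are equal, $a$ is zero or a permutation. Products with the permutations show, by Lemma~\ref{lem:boolean}, that $b$ is zero or an event.

It remains to treat $z=\sigma+\chi_J$. Let $c\in J$, and suppose that there is a cell $d\in\sigma\cap(c-T)$. Then $c\in d+T$, so by (P2) there is a permutation $\tau$ with $c\in\tau\subset d+T$. The flag $\tau+\chi_d$ satisfies
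\[
\B(z,\tau+\chi_d)=\chi_J(\tau)+\chi_d(\sigma)=2,
\]
a contradiction. So for every $c\in J$ we have $\sigma\cap(c-T)=\emptyset$, and hence $c^+\in\sigma$. The cells $c^+$ with $c\in J$ all lie on one line, and $\sigma$ has only one cell on that line. Therefore $J$ is a single cell and $z$ has the form \eqref{eqn:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n=5$ and the set $T$ of Example~\ref{ex}. The following table lists, for each row, the columns occupied by $T$ and by $-T$.
\[
\begin{array}{c|ccccc}
\text{row}&0&1&2&3&4\\ \hline
T&1,2&0&2,3&1,4&1,2,3,4\\
-T&3,4&1,2,3,4&1,4&2,3&0
\end{array}
\]
This verifies (P1) and (P3), and shows that every cell outside column 0 lies in $T\cup(-T)$. A permutation $\tau\subset T$ has $\tau(1)=0$ and is determined by $\tau(4)$. Writing $\tau$ as $(\tau(0),\dots,\tau(4))$, the possibilities are
\[
(2,0,3,4,1),\quad(1,0,3,4,2),\quad(1,0,2,4,3),\quad(2,0,3,1,4).
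\]
Their union is $T$, so $T$ is a pattern. By construction $G_0=G(S_T)$.

Let $\sigma+\chi_c$ be as in \eqref{eqn:mixed}. The cell of $\sigma$ in the column of $c$ is $c^+$, which lies in $c+T$. Every other cell of $\sigma$ lies in $(c+T)\cup(c-T)$, and hence in $c+T$. So $\sigma+\chi_c$ is a flag. Proposition~\ref{prop:dual} now gives $S_T^*=S_T\cup\{0\}$. By Lemma~\ref{lem:dict}, $G_0$ is reduced and closed, and has rank $\dim V_5=34$.

Finally we count the vertices. There are 120 permutations and $25\cdot4=100$ flags. The event $\chi_J$ contains $24|J|$ permutations, so it determines $|J|$. If $|J|\leq3$ it determines $J$, because through any cell outside $J$ there is a permutation that misses $J$. The events with $|J|=4$ are the complements of those with $|J|=1$, and there is a single event with $|J|=5$. This makes $25+10(10+10)+25+1=251$ events, and 471 vertices in all.
\end{proof}

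\section{Proof of Theorem~\ref{thm:even}}

Theorem~\ref{thm:even} is the case of the next proposition in which $W_0=0$ and $S=S_T$, with $T$ as in Example~\ref{ex}.

\begin{proposition}
\label{prop:hyp}
Let $T\subset\Z_n^2$ be a pattern and let $W_0$ be a space. Let $S\supset S_T$ be graphical in $V_n\oplus W_0$, with every vector of $S^*$ self-orthogonal. Then, for every $k\geq0$, the graph $G(S)$ is an induced subgraph of a reduced closed graph of rank $\dim V_n+\dim W_0+2k$. Over $\R$ this graph has the same signature as $W_0$.
\end{proposition}

\begin{proof}
Let $W$ be the orthogonal sum of $k$ planes, spanned by hyperbolic pairs $e_t,f_t$, and let $X=\{\pm e_t,\pm f_t:1\leq t\leq k\}$. Put $c=(0,0)$ and $d=(2,0)$. For every $t$ define
\[
Q_{e_t}=\{\sigma:c\in\sigma\},\quad Q_{-e_t}=\{\sigma:d\in\sigma\},\quad Q_{f_t}=\{\chi_d\},\quad Q_{-f_t}=\{\chi_c\}.
\]
We verify the two conditions of Lemma~\ref{lem:attach}.

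No permutation contains both $c$ and $d$. So for $u\in Q_x$ and $u'\in Q_{x'}$ we have $\B(u,u')=0$ when $\B(x,x')=1$, and $\B(u,u')=1$ when $\B(x,x')=-1$. When $\B(x,x')=0$ there is nothing to check, as $u,u'\in S$. This proves (i).

Let $z\in S^*$. Its component $a+b$ in $V_n$ lies in $S_T^*$. Suppose that $z$ detects one of the $e_t$ and also one of the $f_t$. The first assumption shows that $b$ equals 1 on all permutations through $c$, or on all permutations through $d$. The second shows that $a$ is a permutation containing $c$ or $d$. So $a+b$ has the form \eqref{eqn:mixed}, and $b$ must be $\chi_c$ or $\chi_d$. By Proposition~\ref{prop:dual}, $a$ contains $c^+=(1,0)$ or $d^+=(3,0)$. This gives $a$ two cells in column 0, a contradiction.

Hence $z$ detects none of the $e_t$ or none of the $f_t$. The orthogonal complement of the undetected vectors accordingly lies in $\langle e_1,\dots,e_k\rangle$ or in $\langle f_1,\dots,f_k\rangle$. This proves (ii).

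Now apply Lemmas~\ref{lem:attach}, \ref{lem:complete} and~\ref{lem:dict} in turn. Over $\R$, both $V_n$ and $W$ have signature 0.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

We need patterns that leave room for additional vertices.

\begin{lemma}
\label{lem:sparse}
Let $n\geq8$ be a multiple of $4$. There is a pattern $T\subset\Z_n^2$ with $(-1,0)\notin T$ such that, after row $-1$ is removed, $T$ has at most two cells on each line.
\end{lemma}

\begin{proof}
Define a bijection $\kappa:\Z_n\setminus\{\pm1\}\to\{1,\dots,n-2\}$ by
\[
\kappa(0)=1,\quad\kappa(n/2)=n-2,\quad\kappa(i)=2i-2,\quad\kappa(-i)=2i-1\qquad(2\leq i<n/2).
\]
Let $T$ consist of $(1,0)$, the cells $(-1,j)$ with $j\neq0$, and the cells $(i,\kappa(i))$ and $(i,\kappa(i)+1)$ with $i\neq\pm1$. Only (P1) and (P2) need proof.

Condition (P1) is clear in rows $\pm1$. A failure in another row $i$ would make $\kappa(i)+\kappa(-i)$ congruent to $0$, $-1$ or $-2$ modulo $n$. But this sum is $2$, or $2n-4$, or is congruent to 1 modulo 4.

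For $1\leq j\leq n-1$ define $\tau_j(1)=0$ and $\tau_j(-1)=j$. For the other $i$, put $\tau_j(i)=\kappa(i)$ if $\kappa(i)<j$, and $\tau_j(i)=\kappa(i)+1$ otherwise. The $\tau_j$ are permutations and their union is $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We construct a graphical set that contains $H$, attach a space of the required parity and signature, and finish with Proposition~\ref{prop:hyp}.

\medskip
\noindent\textbf{Step 1: the space to be attached.}
Let $p,q\geq2$ be integers with $p-q\neq0$ in $F$. Take pairwise orthogonal vectors $g_1,\dots,g_p,h_1,\dots,h_q$ with $\B(g_i,g_i)=1$ and $\B(h_j,h_j)=-1$. Put
\[
X=\{\pm(g_i+h_j):1\leq i\leq p,\ 1\leq j\leq q\},\qquad W=\langle X\rangle.
\]
The vectors of $X$ are self-orthogonal and their products lie in $\{0,\pm1\}$. The subspace $W$ is the orthogonal complement of $\sum g_i+\sum h_j$, whose product with itself is $p-q$. So $W$ is non-degenerate of dimension $p+q-1$. Over $\R$ its signature is $p-q-\operatorname{sgn}(p-q)$.

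The vector $g_i+h_j$ is orthogonal to itself and to all $g_k+h_l$ with $k\neq i$ and $l\neq j$. These vectors span a subspace of dimension $p+q-2$, a hyperplane of $W$. Taking orthogonal complements in $W$, we obtain
\begin{equation}
\label{eqn:circuit}
(X\cap y^\perp)^\perp=\langle y\rangle\qquad\text{for every }y\in X.
\end{equation}

\medskip
\noindent\textbf{Step 2: additional vertices.}
Let $I$ be the disjoint union of $X\times\{1,2\}$ and the vertex set of $H$. Fix a multiple $n$ of 4 with $n\geq5|I|+10$, and let $T$ be given by Lemma~\ref{lem:sparse}. Choose \emph{marked} cells $c_\iota$, for $\iota\in I$, such that:
\begin{enumerate}[(a)]
\item they lie in even rows and in distinct columns;
\item two of them share a row exactly when they are $c_{x,1}$ and $c_{x,2}$ for some $x\in X$;
\item no difference of two marked cells lies in $T$.
\end{enumerate}
To do so, assign the rows first and then the columns one at a time. Even rows of $T$ have at most two cells, so each earlier cell rules out at most five columns.

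Order $X$ and the vertex set of $H$ arbitrarily. For a vertex $v$ of $H$, let $M_v$ be the set of cells $c_{v'}$ with $v'<v$ and $v'$ adjacent to $v$. For $(x,i)\in X\times\{1,2\}$ let
\[
M_{x,i}=\{c_{y,i}:\B(x,y)=-1,\ x<y\}\cup\{c_{y,3-i}:\B(x,y)=-1,\ x>y\}.
\]
Let $\Sigma_\iota$ be the set of permutations that avoid $c_\iota-T$ and whose set of marked cells is exactly $M_\iota$. Put $\pi_\iota=M_\iota\cup\{c_\iota^+\}$, and call a line \emph{free for $\iota$} if it misses $\pi_\iota$.

\begin{claim}
\label{claim}
Each $\Sigma_\iota$ is non-empty. If a line is free for both $\iota$ and $\iota'$, then some member of $\Sigma_\iota$ and some member of $\Sigma_{\iota'}$ have the same cell on that line.
\end{claim}

\begin{proof}
By (a) and (b), and since $c_\iota\notin M_\iota$, the at most $|I|$ cells of $\pi_\iota$ lie in distinct rows and columns. By (c), and since $(-1,0)\notin T$, they avoid $c_\iota-T$.

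The free rows and columns form a square board of side at least $n-|I|\geq9$. Call a cell of this board \emph{forbidden} if it is marked or lies in $c_\iota-T$. The row of $c_\iota^+$ is not free, so each line of the board has at most four forbidden cells.

Pick a cell of the board that is not forbidden, and delete its row and column. The remaining allowed cells form a bipartite graph with parts of size $m\geq8$ and minimum degree at least $m-4\geq m/2$. By Hall's theorem it has a perfect matching. Together with $\pi_\iota$ and the chosen cell, this gives a member of $\Sigma_\iota$.

So on a free line, all but at most $|I|+4$ cells occur in members of $\Sigma_\iota$. The claim follows because $n>2(|I|+4)$.
\end{proof}

Define
\[
Z_\iota=\{\sigma+\chi_{c_\iota}:\sigma\in\Sigma_\iota\},\qquad S=S_T\cup\bigcup_{\iota\in I}Z_\iota.
\]
By Proposition~\ref{prop:dual}, each $Z_\iota$ lies in $S_T^*$ and consists of self-orthogonal vectors. The product of a vector of $Z_\iota$ with one of $Z_{\iota'}$ is
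\[
|M_\iota\cap\{c_{\iota'}\}|+|M_{\iota'}\cap\{c_\iota\}|.
\]
This equals 1 if $\iota,\iota'$ are adjacent vertices of $H$, or if $\iota=(x,i)$ and $\iota'=(x',i')$ with $\B(x,x')=-1$. In every other case it equals 0.

Hence $S$ is graphical. Choosing one vector from $Z_v$ for each vertex $v$ of $H$ gives an induced copy of $H$ in $G(S)$. Since $S^*\subset S_T^*$, every vector of $S^*$ is self-orthogonal. Moreover, the sets $Q_x=Z_{x,1}\cup Z_{x,2}$ satisfy condition (i) of Lemma~\ref{lem:attach}.

\medskip
\noindent\textbf{Step 3: condition (ii).}
Fix $z=a+b\in S^*\subset S_T^*$. By \eqref{eqn:circuit}, it is enough to find $y\in X$ such that every $x$ detected by $z$ satisfies $\B(x,y)\neq0$. We may assume that $z$ detects something.

Let $z$ detect $x$, with the sign of $x$ chosen so that $\B(z,\cdot)$ is 1 on $Q_x$ and 0 on $Q_{-x}$. By (b), $a$ has a zero entry in $c_{x,i}$ for at least one $i\in\{1,2\}$. For any such $i$,
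\begin{equation}
\label{eqn:sep}
b=1\text{ on }\Sigma_{x,i}\qquad\text{and}\qquad b=0\text{ on }\Sigma_{-x,i}.
\end{equation}
In particular $b$ is an event.

We associate a line $\ell$ with $z$, independently of $x$. If $a\neq0$, then $b=\chi_d$ for a cell $d$, and we let $\ell$ be the row of $d$. If $a=0$, we write $b=\chi_J$ and let $\ell$ be a line containing $J$. In both cases $b(\sigma)$ depends only on the cell of $\sigma$ on $\ell$. By \eqref{eqn:sep} and Claim~\ref{claim}, the line $\ell$ meets $\pi_{x,i}\cup\pi_{-x,i}$. This set consists of the cells $c_{\pm x,i}^+$ and of some marked cells $c_{y,k}$ with $\B(x,y)\neq0$. There are three cases.

\emph{The line $\ell$ is an even row.} It is then the row of $c_{y,1}$ for a unique $y\in X$, and $\B(x,y)\neq0$ for every detected $x$.

\emph{The line $\ell$ is an odd row.} It is then the row of $c_{x_0,1}^+$ for a unique $x_0\in X$, and only $\pm x_0$ can be detected. Since $W$ is non-degenerate, we may take $y\in X$ with $\B(x_0,y)\neq0$.

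\emph{The line $\ell$ is a column.} It is then the column of a unique marked cell $c_{y,k}$. In this case $a=0$, so for each detected $x$ we may use $i=3-k$. The cells $c_{\pm x,3-k}^+$ are not on $\ell$, by (a). So $c_{y,k}\in M_{x,i}\cup M_{-x,i}$, which gives $\B(x,y)\neq0$.

\medskip
\noindent\textbf{Step 4: conclusion.}
Lemma~\ref{lem:attach} yields a graphical set $\widetilde S\supset S$ in $V_n\oplus W$ with every vector of $\widetilde S^*$ self-orthogonal. By Proposition~\ref{prop:hyp}, for every $k\geq0$ there is a reduced closed graph of rank
\[
2(n-1)^2+2+(p+q-1)+2k
\]
that contains $H$ as an induced subgraph. The choices $(p,q)=(2,3)$ and $(2,4)$ are allowed over every $F$, and they give all sufficiently large even and odd ranks respectively.

Over $\R$, choose $p-q=s+1$ if $s\geq0$, and $p-q=s-1$ if $s<0$. The graphs then have signature $s$, and their ranks include all sufficiently large $r\equiv s\pmod2$.
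\end{proof}

\begin{remark}
We do not claim that 471 is the least order, or 34 the least rank, of a closed graph. In each of our graphs, the events of two cells on a common line are non-adjacent and have no common neighbour. So none of the graphs has diameter 2, and we do not know whether a closed graph of diameter 2 exists.
\end{remark}

\end{document}
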